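\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Log}{Log}

\title{A trace formula and Borg's theorem for delayed monotone feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the Floquet spectrum of $v'(t)=-A\,b(t)\,v(t-1)$ for every positive continuous periodic coefficient $b$, every period, and every complex gain $A$. This equation governs the linear stability of periodic solutions to Wright's equation, of their rapidly oscillating rescalings, and of their synchronous copies in networks. We prove that the moduli of the gain and of a multiplier determine both up to complex conjugation, and that the spectral gaps are bounded convex sets. A weighted sum of their areas equals the logarithm of the ratio between the arithmetic mean and a geometric mean of $b$. Consequently, all gaps are closed if and only if $b(t+1)=b(t)$.
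\end{abstract}

\begin{center}
{\bf\small Key words.} {\small Delay Differential Equations $\cdot$ Wright's Equation $\cdot$ Floquet Theory\\ Trace Formula $\cdot$ Borg's Theorem $\cdot$ Harnack Curves}
\end{center}

\tableofcontents

\section{Introduction}

A basic model of delayed monotone feedback is the equation
\begin{equation}\label{eq:MF}
x'(t)=-\alpha f(x(t-1)),
\end{equation}
where $\alpha>0$, $f\in C^1$, $f(0)=0$ and $f'>0$. The choice $f(x)=e^x-1$ gives Wright's equation. Jaquette \cite{J} completed the proof of Jones' conjecture, that Wright's equation has exactly one slowly oscillating periodic orbit for each $\alpha>\pi/2$. For $\alpha\ge1.9$ the proof rests on estimates of Floquet multipliers \cite{JLM,Xie}. These are the multipliers of
\begin{equation}\label{eq:Lin}
v'(t)=-A\,b(t)\,v(t-1)
\end{equation}
with $b(t)=\alpha f'(x(t-1))$ and $A=1$.

Throughout, $b$ is an arbitrary positive continuous function of period $L>0$, and $\av{\cdot}$ denotes the mean over a period. The \emph{Floquet spectrum} is
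\[
\Sigma:=\{(A,\mu)\in(\C\setminus\{0\})^2:\ \eqref{eq:Lin}\text{ has a solution }v\not\equiv0\text{ with }v(t+L)=\mu v(t)\text{ on }\R\}.
\]
This one set answers several stability questions about a periodic solution $x$ to \eqref{eq:MF}. The multipliers of $x$ are given by $(1,\mu)\in\Sigma$. Those of the rapidly oscillating solution $x((1+nL)t)$ at parameter $(1+nL)\alpha$ are given by $(\mu^{-n},\mu)\in\Sigma$. If copies of \eqref{eq:MF} are coupled in a network, then $A$ runs through the eigenvalues of the coupling matrix, which may be complex.

To review briefly, for real $A$ the multipliers are ordered in pairs by the number of sign changes of their eigenfunctions \cite{MPS}, and suitable products of them depend monotonically on $b$ \cite{MPN}. Characteristic matrices and operators are constructed in \cite{SS,LdW}. Complex gains are treated in \cite{LL} in the limit of large delay. For Hill's equation one knows much more: the spectrum consists of bands and gaps, it is encoded by a conformal map \cite{MO}, and only constant potentials have no gaps \cite{Borg}. In this paper we prove counterparts of these statements for \eqref{eq:Lin}. We assume no symmetry, no smallness, and no relation between the period and the delay.

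\begin{theorem}\label{thm:TwoToOne}
If $(A,\mu)$ and $(A',\mu')$ lie in $\Sigma$, and $|A|=|A'|$ and $|\mu|=|\mu'|$, then $(A',\mu')=(A,\mu)$ or $(A',\mu')=(\bar A,\bar\mu)$.
\end{theorem}

Thus $\Sigma$ modulo conjugation is in bijection with its \emph{amoeba}, the planar set
\[
\cA:=\{(\sigma,a)=(L^{-1}\log|\mu|,\ \log|A|):(A,\mu)\in\Sigma\}.
\]
Define $a_0(\sigma):=\inf\{a:(\sigma,a)\in\cA\}$.

\begin{theorem}\label{thm:Gaps}
There are pairwise disjoint, bounded, open, convex sets $G_1,G_2,\dots$, possibly empty and contained in $\{a>a_0(\sigma)\}$, such that
\[
\cA=\{(\sigma,a):a\ge a_0(\sigma)\}\setminus\bigcup_{k\ge1}G_k .
\]
The open upper and lower boundary arcs of $G_k$ come from real pairs $(A,\mu)$, whose Floquet solutions have exactly $k$ zeros per period.
\end{theorem}

We call $G_k$ the $k$th \emph{gap}, and we say it is \emph{closed} if it is empty. The gaps play the role of the instability intervals of Hill's equation. Our main result accounts for their sizes exactly. Define
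\begin{equation}\label{eq:gamma}
b_*(t):=\lim_{n\to\infty}\Big(\prod_{j=0}^{n-1}b(t-j)\Big)^{1/n},\qquad \gamma:=\av{b_*},\qquad h:=\frac{\pi}{L}.
\end{equation}
If $L$ is irrational, then $\gamma=\exp\av{\log b}$ is the usual geometric mean. Define also
\[
\cP(\sigma):=\frac1\pi\sum_{k=1}^\infty\iint_{G_k}\frac{kh}{(\sigma-s)^2+(kh)^2}\,ds\,da .
\]

\begin{theorem}[Trace formula]\label{thm:Trace}
We have
\begin{equation}\label{eq:Trace}
\log\frac{\av b}{\gamma}=\cP(0),\qquad\text{and}\qquad
\log\frac{|\sigma|e^{\sigma}}{\gamma}-a_0(\sigma)=\cP(\sigma)\quad\text{for }\sigma\ne0.
\end{equation}
Moreover, $L$, $\gamma$ and the gaps determine $\Sigma$.
\end{theorem}

For $\sigma>0$, the fact that the left side of the second identity is nonnegative is an inequality between Floquet and Perron eigenvalues of the type proved in \cite{CGP,CGL}. Theorem \ref{thm:Trace} identifies the deficit. It also gives the following rigidity statement.

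\begin{corollary}[Borg's theorem]\label{cor:Borg}
All gaps are closed if and only if $b(t+1)=b(t)$ for all $t$. If $L$ is irrational, this means that $b$ is constant.
\end{corollary}

We give two applications to \eqref{eq:MF}. Consider the network $x_i'(t)=-\alpha\sum_jM_{ij}f(x_j(t-1))$, where the rows of $M$ sum to one. The multipliers of a synchronous periodic solution are those of \eqref{eq:Lin}, with $A$ ranging over the eigenvalues of $M$ (cf.\ \cite{LL}). Let $\rho(A)$ be the spectral radius of the monodromy operator of \eqref{eq:Lin}.

\begin{corollary}\label{cor:Network}
For every $r>0$, the function $\theta\mapsto\rho(re^{i\theta})$ is strictly increasing on $[0,\pi]$. Hence, for every $f$, every $\alpha$ and every periodic solution, the stability region $\{\rho<1\}$ meets the circle $|A|=r$ in the empty set, in the whole circle, or in a single arc centered at $A=r$.
\end{corollary}

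\begin{corollary}\label{cor:Wright}
Along every periodic solution $x$ to Wright's equation, the gaps satisfy $\cP(0)=\cP(-\alpha)=\log(\alpha/\gamma)$. If $L$ is irrational, this common value is $-\av x$.
\end{corollary}

The closest earlier work comes from statistical mechanics. For real algebraic curves, the property in Theorem \ref{thm:TwoToOne} characterizes Harnack curves \cite{MR}. Spectral curves of periodic dimer models have this property, and the areas of the holes in their amoebas serve as coordinates \cite{KOS,KO}. These results suggested Theorems \ref{thm:TwoToOne} and \ref{thm:Gaps}. Indeed, the interlacing configurations in Section \ref{sec:Products} are those of the bead model \cite{Bou,Joh}, a continuum limit of dimers. Our curve $\Sigma$ is transcendental and may have infinitely many holes, and our proofs do not use the dimer theory.

The results here concern the linearized equation. They do not extend the uniqueness theorem of \cite{J} to other nonlinearities; we return to that problem in Section \ref{sec:Future}.

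\section{Outline of Proof}

In Section \ref{sec:Signs} we turn Floquet solutions into a chain of functions, each a weighted derivative of the previous one. If two points of $\Sigma$ have the same moduli, then all combinations of their chains are recurrent in two independent directions. A double zero would therefore repeat at least $cK^2$ times in a box of size $K$, and each repetition would destroy two sign changes. Only $O(K)$ sign changes can enter the box. This rules out double zeros and proves Theorem \ref{thm:TwoToOne}.

We then fix the multiplier and treat the gain as an eigenvalue. In Section \ref{sec:Products} we bound products of these eigenvalues by their values for a constant coefficient. In Section \ref{sec:Bands} we assemble the eigenvalues into one function on the upper half plane, holomorphic off a sequence of horizontal lines. Its argument is continuous across these lines, and the jumps of its modulus are the gaps. In Section \ref{sec:Trace} we show that a primitive of its logarithm gives a nonpositive subharmonic function. The Riesz representation of that function is the trace formula.

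\subsection{Normalizing the Coefficient}

The limit in \eqref{eq:gamma} is uniform, by equidistribution if $L$ is irrational and by periodicity in $j$ if $L$ is rational. The function $b_*$ is positive and continuous, and has both $1$ and $L$ as periods. Therefore $s(t):=\gamma^{-1}\int_0^tb_*$ satisfies $s(t+1)=s(t)+1$ and $s(t+L)=s(t)+L$. In the time variable $s$, equation \eqref{eq:Lin} keeps its form, with coefficient
\begin{equation}\label{eq:TimeChange}
\tilde b(s(t))=\gamma\,b(t)/b_*(t).
\end{equation}
The set $\Sigma$ is unchanged, $\av{\tilde b}=\av b$, and $\tilde b_*\equiv\gamma$. Multiplying the coefficient by a constant only translates $\cA$ vertically. Hence, in proving Theorems \ref{thm:Gaps} and \ref{thm:Trace}, we may assume
\begin{equation}\label{eq:Normal}
b_*\equiv1,\qquad\text{so that}\qquad\gamma=1\quad\text{and}\quad\av{\log b}=0.
\end{equation}
The coefficients $b^\kappa$, $0\le\kappa\le1$, also satisfy \eqref{eq:Normal}, and they join $b$ to the constant $1$.

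\subsection{Operators and Eigenvalues}

Write $v(t)=e^{\lambda t}p(t)$ with $p$ of period $L$, and put $\mu=e^{\lambda L}$ and $A=ze^{\lambda}$. Then \eqref{eq:Lin} becomes
\begin{equation}\label{eq:p}
p'(t)+\lambda p(t)+z\,b(t)\,p(t-1)=0 .
\end{equation}
We always write $\lambda=\sigma+i\nu$, so that $\log|A|=\sigma+\log|z|$. Equation \eqref{eq:p} says that $z$ is an eigenvalue of
\[
(\cL_\lambda p)(t):=-\frac{p'(t+1)+\lambda p(t+1)}{b(t+1)},
\]
which acts on $L^2(\R/L\Z)$ with domain $H^1$ and is Fredholm of index zero.

For $\lambda\notin2ih\Z$ this operator has a compact inverse. For $\lambda=0$ its kernel consists of the constants, which are not in its range because $\av b\ne0$. So $z=0$ is then an isolated simple eigenvalue. Averaging \eqref{eq:p} shows that it continues as
\begin{equation}\label{eq:Small}
z=-\lambda/\av b+O(\lambda^2).
\end{equation}
The operator $\cL_{\lambda+2ih}$ is unitarily equivalent to $e^{-2ih}\cL_\lambda$. Thus every $\cL_\lambda$ has compact resolvent. By standard perturbation theory \cite{Kato}, finite groups of eigenvalues depend continuously on $(\lambda,b)$, as do the eigenfunctions of simple eigenvalues, and simple eigenvalues are holomorphic in $\lambda$.

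\begin{definition}
Let $r_1(\lambda)\le r_2(\lambda)\le\cdots$ be the moduli of the eigenvalues of $\cL_\lambda$, repeated according to algebraic multiplicity. Set $r_j(\lambda)=\infty$ if there are fewer than $j$ eigenvalues.
\end{definition}

The functions $r_j$ are continuous in $(\lambda,b)$ with values in $[0,\infty]$, and $r_j(\lambda)\to\infty$ as $j\to\infty$. They satisfy $r_j(\bar\lambda)=r_j(\lambda)=r_j(\lambda+2ih)$. For $b\equiv1$ they are the numbers $|\lambda+2ihn|$, $n\in\Z$, in increasing order. Estimating $\cL_\lambda^{-1}$ by Fourier series gives
\begin{equation}\label{eq:Lower}
r_1(\lambda)\ge|\lambda|/\|b\|_\infty\qquad\text{for }|\nu|\le h.
\end{equation}

\section{Counting Sign Changes}\label{sec:Signs}

Fix $(A,\mu),(A',\mu')\in\Sigma$ with $|A|=|A'|=r$ and $|\mu|=|\mu'|=R$, and let $v,\tilde v$ be corresponding Floquet solutions. We allow the two to coincide. Let $V$ be the real span of the real and imaginary parts of the sequences $(A^nv)_{n\in\Z}$ and $(A'^n\tilde v)_{n\in\Z}$. Then $1\le\dim V\le4$, and every $u\in V$ satisfies $u_n'(t)=-b(t)u_{n+1}(t-1)$. The commuting operators
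\[
(Su)_n:=u_{n+1},\qquad (Pu)_n(t):=u_n(t+L)
\]
preserve $V$. Over $\C$, the operators $S/r$ and $P/R$ are simultaneously diagonalizable with unimodular eigenvalues. We fix a norm on $V$ for which both are isometries.

For $u\in V$ define $y_n(t)=y_n[u](t):=(-1)^nu_n(t-n)$. Then
\begin{align}
y_n'(t)&=b(t-n)\,y_{n+1}(t),\label{eq:Chain}\\
y_{n+j}[u](t+j+mL)&=(-1)^j\,y_n[S^jP^mu](t)\qquad(j,m\in\Z).\label{eq:Shift}
\end{align}

\begin{proposition}\label{prop:Signs}
Let $0\ne u\in V$. If $y_n(t)=0$, then $y_{n-1}(t)\,y_{n+1}(t)<0$.
\end{proposition}

\begin{proof}
We proceed in four steps.
\begin{enumerate}
\item \emph{At a fixed time, only finitely many consecutive $y_n$ can vanish.}

Both $P$ and $S$ are annihilated by polynomials of degree at most $4$ with nonzero constant term. So if $u_0$ vanishes on $[0,4L]$, then it vanishes on $\R$. The equation then gives $u_n\equiv0$ for $n\ge0$, and hence $u=0$. Thus $\sup_{[0,4L]}|u_0|$ is a norm on $V$. By \eqref{eq:Shift}, for $u\neq0$ and any interval $J$ of length $5L$, there is a $C>1$ with
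\begin{equation}\label{eq:Exp}
C^{-1-|n|}\le\sup_J|y_n|\le C^{1+|n|}\qquad\text{for all }n\in\Z .
\end{equation}
If $y_n,\dots,y_{n+k-1}$ vanish at a point of $J$, then integrating \eqref{eq:Chain} $k$ times gives
\[
\sup_J|y_n|\le\frac{(5L\|b\|_\infty)^k}{k!}\,\sup_J|y_{n+k}| .
\]
This contradicts \eqref{eq:Exp} as $k\to\infty$, whether $n$ or $n+k$ is held fixed.

\item \emph{There is an $N$ such that each $y_n$ has at most $N$ zeros in each interval of length $L$.}

Otherwise, by \eqref{eq:Shift}, there are unit vectors $u^{(i)}\in V$ for which $y_0[u^{(i)}]$ has at least $i$ zeros in $[0,2L]$. Pass to a subsequence converging to a unit vector $u^*$. By compactness there is a point $t_*$ in each neighborhood of which the number of zeros is unbounded in $i$. By Rolle's theorem and \eqref{eq:Chain}, we get $y_n[u^*](t_*)=0$ for all $n\ge0$. This contradicts Step 1.

\item \emph{Only $O(K)$ sign changes are lost in a box of size $K$.}

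This is the Budan--Fourier count. Put $\chi_n(t)=1$ if $y_n(t)y_{n+1}(t)<0$, and $\chi_n(t)=0$ if the product is positive. By Step 2, $\chi_n$ is a step function. If $y_n(t)=0$, then by \eqref{eq:Chain} it jumps from $1$ to $0$ at $t$.

A \emph{run} at time $t$ is a pair $p<q-1$ with $y_p(t)y_q(t)\ne0$ and $y_n(t)=0$ for $p<n<q$. Its \emph{loss} is the decrease of $\chi_p+\dots+\chi_{q-1}$ across $t$, namely
\[
(q-p-1)+\chi_p(t-)-\chi_p(t+)\ \ge\ 0 .
\]
The loss vanishes only if $q=p+2$ and $y_p(t)y_q(t)<0$. By Step 1 every zero belongs to a run. So it suffices to show that all losses vanish.

Consider $\chi_0+\dots+\chi_K$, which takes values in $[0,K+1]$. A term $\chi_n$ can jump up only where $y_{n+1}$ vanishes, and there $\chi_{n+1}$ jumps down. So the runs which are not contained in the levels $0,\dots,K+1$ can raise this sum only at a zero of $y_{K+1}$, and then by at most one. By Step 2, the runs at times in $[0,K]$ which are contained in these levels have total loss at most $K+1+N(K/L+1)$.

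\item \emph{One positive loss forces a total loss of at least $cK^2$.}

Suppose the run $(p,q)$ at time $t_0$ has positive loss. Choose a compact interval $I$ about $t_0$, shorter than $L$, on which $y_p,\dots,y_q$ vanish nowhere except at $t_0$. Then $y_p$ and $y_q$ have no zeros in $I$, none of $y_p,\dots,y_q$ vanishes at the endpoints, and $\chi_p+\dots+\chi_{q-1}$ is smaller at the right endpoint than at the left. These three properties hold in a neighborhood $U$ of $u$. They force a run with positive loss at some time in $I$, within the levels $p,\dots,q$.

The powers of an isometry of $V$ return to any neighborhood of the identity along a set of integers with bounded gaps. Hence, for some $c>0$ and all large $K$, there are at least $cK^2$ pairs $(j,m)$ with
\[
K/4\le j\le K/3,\qquad 0\le mL\le K/3,\qquad (S/r)^j(P/R)^mu\in U .
\]
By \eqref{eq:Shift}, each pair yields a run of $u$ with positive loss at a time in $I+j+mL$, within the levels $p+j,\dots,q+j$. Each run arises from at most $q-p$ pairs. For large $K$ this contradicts Step 3.\qedhere
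\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:TwoToOne}]
By Proposition \ref{prop:Signs}, the map $u\mapsto(y_n(t),y_{n+1}(t))$ is injective for all $n$ and $t$. So $\dim V\le2$.

Suppose that one of the two pairs, say $(A,\mu)$, is not real. Then $V\otimes\C$ is spanned by $(A^nv)$ and its conjugate. The only joint eigenvalues of $(S,P)$ are therefore $(A,\mu)$ and $(\bar A,\bar\mu)$, and $(A',\mu')$ must be one of them.

Suppose that both pairs are real. If $\dim V=1$ they are equal. If $\dim V=2$, let $D_n(t)\neq0$ be the determinant of the above map in a fixed basis. Its sign does not depend on $t$. To compare consecutive $n$, we may use a basis $u,w$ with $y_{n+1}[u](t)=0$. Then $D_n=y_n[u]\,y_{n+1}[w]$ and $D_{n+1}=-y_{n+2}[u]\,y_{n+1}[w]$ at $t$, and these have the same sign by Proposition \ref{prop:Signs}. By \eqref{eq:Shift},
\[
D_1(t+1)=\det S\cdot D_0(t),\qquad D_0(t+L)=\det P\cdot D_0(t).
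\]
Hence $AA'=\det S>0$ and $\mu\mu'=\det P>0$, so the pairs are equal.
\end{proof}

\begin{lemma}\label{lem:Wind}
Let $v$ be a Floquet solution for $(A,\mu)\in\Sigma$. If $(A,\mu)$ is not real, then $\im(\bar v v')$ never vanishes. If $A$, $\mu$ and $v$ are real, then all zeros of $v$ are simple.
\end{lemma}

\begin{proof}
Take $u_n=\re(cA^nv)$ with $c\in\C$, so that $y_0=\re(cv)$ and $y_1=\re(cv')/b$. In the first case $u\ne0$ for all $c\ne0$, so $v(t)$ and $v'(t)$ are linearly independent over $\R$ by Proposition \ref{prop:Signs}. In the second case take $c=1$.
\end{proof}

\section{Bounding Products of Eigenvalues}\label{sec:Products}

From now until the proofs of the corollaries we assume \eqref{eq:Normal}. The next lemma combines the positivity of exterior powers, which was established for the monodromy operator in \cite{MPN}, with a convexity argument in the spirit of Kingman \cite{King}.

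\begin{lemma}\label{lem:Product}
For all $\sigma\in\R$ and $m\ge1$,
\[
\prod_{j=1}^{2m}r_j(\sigma+ih)\ \le\ \prod_{j=1}^m|\sigma+i(2j-1)h|^2 .
\]
\end{lemma}

\begin{proof}
Put $k=2m$. After the substitution $q=e^{iht}p$, the nonzero numbers $1/r_j(\sigma+ih)$ are the moduli of the nonzero eigenvalues of the compact operator $q\mapsto(\partial_t+\sigma)^{-1}[b\,q(\cdot-1)]$, acting on functions with $q(t+L)=-q(t)$. Let $T_b$ be its $k$th exterior power. The spectral radius of $T_b$ is $\prod_{j\le k}r_j^{-1}$.

The operator $T_b$ acts on antisymmetric functions $\Phi(t_1,\dots,t_k)$ which are antiperiodic in each variable. These are determined by their values on
\[
\Delta:=\{t_1<\dots<t_k<t_1+L\}.
\]
Since $k$ is even, they are invariant under $(t_1,\dots,t_k)\mapsto(t_2,\dots,t_k,t_1+L)$. Let $\Delta'$ be the quotient of $\Delta$ by this map. It has finite volume.

Let $w_j'+\sigma w_j=q_j$ with $w_j$ antiperiodic, and put $t_{k+1}:=t_1+L$. The $k$ increments of $e^{\sigma t}w_j(t)$ over the intervals $[t_l,t_{l+1}]$ are obtained from its values at $t_1,\dots,t_k$ by a matrix with determinant $1+e^{\sigma L}$. Therefore
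\[
(1+e^{\sigma L})\det[w_j(t_l)]=\int_{t_1}^{t_2}\!\!\cdots\!\int_{t_k}^{t_{k+1}}e^{\sigma\sum_l(s_l-t_l)}\det[q_j(s_l)]\,ds_k\cdots ds_1 .
\]
It follows that $T_1$, the operator for the constant coefficient $1$, has a nonnegative kernel on $\Delta$. It commutes with the translations $t\mapsto t+(\theta,\dots,\theta)$. Moreover $T_b\Phi=T_1(B\Phi)$, where $B(t):=\prod_lb(t_l+1)$.

The function $\Phi_0:=\prod_{j<l}\sin h(t_l-t_j)$ is positive on $\Delta$ and translation invariant. By Vandermonde's formula it is a multiple of the exterior product of $e^{\pm iht},e^{\pm3iht},\dots,e^{\pm(k-1)iht}$. So $T_1\Phi_0=\rho_0\Phi_0$, where $\rho_0^{-1}$ is the right side of the asserted inequality.

Thus $\Psi\mapsto T_1(\Phi_0\Psi)/(\rho_0\Phi_0)$ is the transition operator of a translation invariant Markov chain $X_1,X_2,\dots$ on $\Delta$, and
\[
T_b^n\Phi_0(t)=\rho_0^n\,\Phi_0(t)\,\mathbb E_t\big[B(X_1)\cdots B(X_n)\big].
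\]
Translating $t$ by $\theta$ translates the whole path by $\theta$. Since $\av{\log b}=0$, Jensen's inequality shows that the average of the expectation over $\theta\in[0,L]$ is at least one. Hence $\int_{\Delta'}T_b^n\Phi_0\ge\rho_0^n\int_{\Delta'}\Phi_0$ for all $n$, and the spectral radius of $T_b$ is at least $\rho_0$.
\end{proof}

\begin{lemma}\label{lem:Infinity}
For real $\sigma$ we have $\displaystyle\limsup_{|\sigma|\to\infty}|\sigma|/r_1(\sigma)\le1$.
\end{lemma}

\begin{proof}
For real $\sigma\neq0$, the number $1/r_1(\sigma)$ is the spectral radius of the positive operator
\begin{equation}\label{eq:Perron}
(K_\sigma p)(t):=\int_0^\infty e^{-|\sigma|s}\,b(t\mp s)\,p(t\mp s-1)\,ds\qquad(\pm\sigma>0)
\end{equation}
on continuous $L$-periodic functions. The function $\varphi(t):=\sum_{j=0}^{n-1}(1-\frac{j+1}{n})\log b(t-j)$ satisfies
\[
\log b(t)+\varphi(t-1)-\varphi(t)=\frac1n\sum_{j=0}^{n-1}\log b(t-j).
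\]
Given $\varepsilon>0$, the right side is less than $\varepsilon$ for large $n$ by \eqref{eq:Normal}. After a uniform approximation we obtain a periodic $\varphi\in C^1$ with $b\,e^{\varphi(\cdot-1)}\le e^{\varepsilon}e^{\varphi}$. Then $K_\sigma e^\varphi\le e^\varepsilon(|\sigma|-\|\varphi'\|_\infty)^{-1}e^\varphi$ for large $|\sigma|$, which bounds the spectral radius.
\end{proof}

\section{Bands and Gaps}\label{sec:Bands}

\subsection{Ordering the Eigenvalues}

\begin{lemma}\label{lem:Bands}
Fix $\sigma\in\R$, and regard $r_j(\sigma+i\nu)$ as a function of $\nu\in[0,h]$. Then $r_j$ is finite. It is strictly increasing for odd $j$ and strictly decreasing for even $j$. Furthermore $\max r_j\le\min r_{j+1}$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:TwoToOne}, and since the value zero occurs only at $\lambda=0$, we have
\begin{equation}\label{eq:Inj}
r_j(\nu)=r_l(\nu')<\infty\quad\Longrightarrow\quad\nu=\nu'.
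\end{equation}
The numbers $r_l(h)$ are finite by Lemma \ref{lem:Product}, and they tend to infinity. If $r_j$ were infinite somewhere, it would take some value $r_l(h)>r_j(h)$ at a point $\nu\ne h$, contradicting \eqref{eq:Inj}. So each $r_j$ is finite, continuous and injective, and hence strictly monotone.

Suppose that the ranges of $r_j$ and $r_{j+1}$ overlap in a nondegenerate interval. By \eqref{eq:Inj} their inverse functions agree there. Each endpoint of the overlap is an endpoint of one of the two ranges, so it corresponds to $\nu=0$ or $\nu=h$. Hence the overlap corresponds to all of $[0,h]$.

So exactly one of the conditions $r_j\equiv r_{j+1}$ and $\max r_j\le\min r_{j+1}$ holds. Along the homotopy $b^\kappa$ both conditions are closed in $\kappa$, and the direction of monotonicity is locally constant. The lemma holds for $\kappa=0$ by inspection, and therefore for $\kappa=1$.
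\end{proof}

\begin{definition}
For $k\ge1$ let $\Omega_k:=\{\lambda:(k-1)h<\im\lambda<kh\}$. For $\lambda\in\Omega_k$, let $z(\lambda)$ be the eigenvalue of $\cL_\lambda$ with modulus $r_k(\lambda)$.
\end{definition}

By Lemma \ref{lem:Bands} this eigenvalue is unique, simple and nonzero. So $z$ is holomorphic on each strip. For fixed $\sigma$, the modulus $|z(\sigma+i\nu)|$ is strictly increasing in $\nu$, both within each strip and from one strip to the next. For $b\equiv1$ we have $z(\lambda)=-\lambda$.

\begin{lemma}\label{lem:Upper}
Let $\lambda\in\Omega_k$, and let $v=e^{\lambda t}p$ be the Floquet solution belonging to $z(\lambda)$.
\begin{enumerate}[(i)]
\item We have $\im(\bar vv')>0$ and $\im(-z(\lambda))>0$.
\item The function $W:=\Log(-z)$ satisfies $\im W'<0$ on $\Omega_k$.
\item The function $z$ extends continuously from $\Omega_k$ to $\overline{\Omega}_k$. So does $W$, except at $\lambda=0$.
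\end{enumerate}
\end{lemma}

\begin{proof}\
\begin{enumerate}[(i)]
\item By Lemma \ref{lem:Wind}, the periodic function $\omega:=v'/v$ takes no real values. It depends continuously on $\kappa$ along the homotopy $b^\kappa$, and it equals $\lambda$ at $\kappa=0$. Hence $\im\omega>0$. The winding number of $p$ is zero for the same reason, so $p=e^\eta$ with $\eta$ periodic. By \eqref{eq:p}, $\omega(t)=-z\,b(t)\,e^{\eta(t-1)-\eta(t)}$. Thus
\[
\Log\omega(t)-\log b(t)-\eta(t-1)+\eta(t)
\]
is a logarithm of $-z$, and by continuity it does not depend on $t$. Its mean is $\av{\Log\omega}$, whose imaginary part lies in $(0,\pi)$.

\item We have $\im W'=-\partial_\nu\log|z|\le0$. This harmonic function does not vanish identically, so it is negative.

\item The cluster set of $z$ at a boundary point $\lambda_0$ is nonempty and connected. It consists of eigenvalues of $\cL_{\lambda_0}$ with modulus $r_k(\lambda_0)$, so it is a single point. This point is nonzero unless $\lambda_0=0$.\qedhere
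\end{enumerate}
\end{proof}

\subsection{Matching Adjacent Strips}

For $k\ge1$ let $z_k^-(\sigma)$ and $z_k^+(\sigma)$ be the boundary values of $z$ at $\sigma+ikh$ from $\Omega_k$ and from $\Omega_{k+1}$. Their moduli are $r_k$ and $r_{k+1}$ at that point. Define
\[
A_k^\pm:=z_k^\pm e^{\sigma+ikh},\qquad w_k^\pm:=\log|z_k^\pm|,\qquad g_k:=w_k^+-w_k^-\ge0,
\]
and
\begin{equation}\label{eq:Gk}
G_k:=\{(\sigma,a):w_k^-(\sigma)<a-\sigma<w_k^+(\sigma)\}.
\end{equation}

\begin{proposition}\label{prop:Match}
The ratio $z_k^+/z_k^-$ is positive. The set $I_k:=\{\sigma:A_k^-(\sigma)\in\R\}$ is either a closed interval, possibly empty, or a union of two closed half-lines. Outside $I_k$ we have $g_k=0$. On each component of $I_k$, the function $w_k^-$ is convex and $w_k^+$ is concave.
\end{proposition}

\begin{proof}\
\begin{enumerate}
\item At $\sigma+ikh$ the multiplier is real, so the set of gains $A$ is invariant under conjugation. By Lemma \ref{lem:Bands}, the moduli $r_j$ with $j\ne k,k+1$ differ from both $r_k$ and $r_{k+1}$ at this point.

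Suppose that one of $A_k^\pm$ is not real. Then the $k$th and $(k+1)$st gains form a conjugate pair, and both eigenvalues are simple. Their Floquet solutions are conjugate. By Lemma \ref{lem:Wind}, $\im(\bar vv')$ is positive for one of them and negative for the other. By Lemma \ref{lem:Upper}(i), the limits from both strips select the former. So $z_k^+=z_k^-$.

If both gains $A_k^\pm$ are real, then $z_k^+/z_k^-$ is real. In all cases, therefore, this ratio is real and nonzero. By continuity it has constant sign.

\item Suppose that $\arg z_k^-$ is constant on an open interval. By Schwarz reflection, $W$ extends holomorphically from $\Omega_k$ across the corresponding segment. The function $\im W'$ vanishes on the segment and is negative below it. Hence
\[
(w_k^-)''=\re W''=\partial_\nu\im W'\ge0
\]
on the segment. In the same way, $w_k^+$ is concave on any interval where $\arg z_k^+$ is constant.

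\item Suppose that $z_k^+/z_k^-<0$ on $\R$. Both $-z_k^\pm$ lie in the closed upper half plane, so both are real and of constant sign. By Step 2, $w_k^-$ is convex and $w_k^+$ is concave on all of $\R$. Since $w_k^-\le w_k^+$, both are affine. Then $W'$ is a real constant on $\Omega_k$, contradicting Lemma \ref{lem:Upper}(ii). So the ratio is positive.

\item Let $\vartheta(\sigma):=\arg(-z_k^\pm(\sigma))\in[0,\pi]$. This function is continuous, and it is nonincreasing because $\partial_\sigma\im W=\im W'<0$. We have $I_k=\{\vartheta+kh\in\pi\Z\}$. If $kh\notin\pi\Z$, this is a single level set of $\vartheta$. If $kh\in\pi\Z$, it is the union of $\{\vartheta=\pi\}$ and $\{\vartheta=0\}$, each of which is empty or an unbounded interval. The remaining claims follow from Steps 1 and 2.\qedhere
\end{enumerate}
\end{proof}

\section{The Trace Formula}\label{sec:Trace}

We compare $z$ with its value for a constant coefficient. On each strip define
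\[
F(\lambda):=\Log(-z(\lambda))-\Log\lambda .
\]
For real $\sigma$ we have $r_1(\sigma)<r_2(\sigma)$ by Lemma \ref{lem:Bands}. So the boundary value $z(\sigma)$ is a simple real eigenvalue. It vanishes only at $\sigma=0$, and by \eqref{eq:Small} it has the sign of $-\sigma$. Therefore $F$ extends continuously to all of $\overline\Omega_1$. It is real on $\R$, and
\begin{equation}\label{eq:Freal}
-F(0)=\log\av b,\qquad -F(\sigma)=\log\frac{|\sigma|}{r_1(\sigma)}\quad(\sigma\ne0).
\end{equation}
By Proposition \ref{prop:Match}, $\im F$ is continuous across the line $\nu=kh$, while $\re F$ jumps up by $g_k(\sigma)$. For $\nu\ge0$ define
\[
H(\sigma+i\nu):=\int_0^\nu\re F(\sigma+i\nu')\,d\nu' .
\]

\begin{proposition}\label{prop:H}
The function $H$ is continuous on the closed upper half plane and vanishes on $\R$. In the open half plane it is subharmonic and nonpositive, and $\Delta H$ is the measure with density $g_k(\sigma)\,d\sigma$ on each line $\nu=kh$.
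\end{proposition}

\begin{proof}
By the Cauchy--Riemann equations, the form $\im F\,d\sigma+\re F\,d\nu$ is closed on each strip. Its horizontal component is continuous across the lines $\nu=kh$ and vanishes on $\R$. So $H$ is a primitive of this form. Thus $H$ is continuous, harmonic in each strip, and $C^1$ up to each line from either side. Its normal derivative jumps by $g_k$. This gives the formula for $\Delta H$, and shows that $H$ is subharmonic.

We claim that
\begin{equation}\label{eq:Growth}
H(\lambda)\le C\log(2+|\lambda|).
\end{equation}
Here and below, $C$ depends only on $b$ and $L$. Fix $\sigma$, and write $w(\nu):=\log|z(\sigma+i\nu)|$ and $\ell(\nu):=\log|\sigma+i\nu|$. Both are increasing, and $\re F=w-\ell$. By \eqref{eq:Lower}, we have $w(\nu)\ge w_1^-\ge-C$ for $\nu>h$.

By periodicity, $w_{2j-1}^-$ and $w_{2j-1}^+$ are the logarithms of $r_{2j-1}(\sigma+ih)$ and $r_{2j}(\sigma+ih)$. Since $w^-_{2j-1}\le w^+_{2j-1}$, Lemma \ref{lem:Product} gives
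\begin{equation}\label{eq:Sum}
\sum_{j=1}^mw_{2j-1}^-\le\sum_{j=1}^m\ell((2j-1)h).
\end{equation}
For $\nu\le h$, the case $m=1$ yields
\[
H\le\int_0^h(\ell(h)-\ell(\nu'))\,d\nu'\le\int_0^h\log(h/\nu')\,d\nu'=h .
\]
For $\nu>h$, choose $m$ with $\nu\le(2m-1)h<\nu+2h$. By monotonicity and \eqref{eq:Sum},
\[
\int_0^\nu w\ \le\ C+\int_0^{(2m-1)h}w\ \le\ C-hw_1^-+2h\sum_{j=1}^mw_{2j-1}^-\ \le\ C+\int_h^{(2m+1)h}\ell .
\]
Subtracting $\int_0^\nu\ell$, we obtain
\[
H\le C+\int_\nu^{(2m+1)h}\ell-\int_0^h\ell .
\]
The first integral is over an interval of length at most $4h$, and the second is bounded below. This proves \eqref{eq:Growth}.

By the Phragm\'en--Lindel\"of principle \cite{Ran}, a subharmonic function on a half plane which has boundary values zero and is bounded above by $o(|\lambda|)$ is nonpositive.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:Gaps} and \ref{thm:Trace}]
Fix $\sigma$. The set $\{a-\sigma:(\sigma,a)\in\cA\}$ consists of the finite values of the functions $\log r_j(\sigma+i\nu)$ on $0\le\nu\le h$. By Lemma \ref{lem:Bands}, their ranges are consecutive nondegenerate intervals tending to infinity, separated by the intervals $(w_k^-,w_k^+)$. Hence $a_0(\sigma)=\sigma+\log r_1(\sigma)$, and $\cA$ has the asserted form, with the disjoint open sets $G_k$ of \eqref{eq:Gk}.

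By Proposition \ref{prop:H}, the function $-H$ is nonnegative and superharmonic. By the Riesz decomposition theorem \cite{Ran}, it is the sum of the Green potential of $\Delta H$ and a nonnegative harmonic function. The latter is at most $-H$, so it vanishes continuously on $\R$ and equals $c\nu$ for some $c\ge0$. Thus
\begin{equation}\label{eq:Riesz}
-H(\sigma+i\nu)=c\nu+\frac1{4\pi}\sum_{k\ge1}\int_\R\log\Big(1+\frac{4\nu kh}{(\sigma-s)^2+(\nu-kh)^2}\Big)\,g_k(s)\,ds .
\end{equation}
Divide by $\nu$ and let $\nu\downarrow0$. Fatou's lemma shows that $\cP(\sigma)<\infty$. For $\nu\le h/2$, the logarithm divided by $\nu$ is at most $16kh/((\sigma-s)^2+(kh)^2)$. So dominated convergence applies, and gives
\[
-F(\sigma)=c+\cP(\sigma).
\]
By \eqref{eq:Freal} and Lemma \ref{lem:Infinity}, the upper limit of the left side as $|\sigma|\to\infty$ is at most zero. Therefore
\begin{equation}\label{eq:Decay}
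c=0,\qquad\text{and}\qquad\cP(\sigma)\to0\quad\text{as }|\sigma|\to\infty .
\end{equation}
Now \eqref{eq:Trace} follows from \eqref{eq:Freal}.

By \eqref{eq:Riesz} the gaps determine $H$. Hence they determine $F=\partial_\nu H+i\,\partial_\sigma H$, and so they determine $z$. The set $\Sigma$ consists of the points $(z(\lambda)e^\lambda,e^{\lambda L})$, with $\lambda\ne0$ in the closed strips, and their conjugates. Indeed, these points cover $\cA$, so Theorem \ref{thm:TwoToOne} leaves room for no others. This completes the proof of Theorem \ref{thm:Trace}.

Suppose that $I_k$ has an unbounded component. There $g_k$ is concave and nonnegative. If it did not vanish identically on this component, it would be bounded below by a positive constant on a half-line, contradicting \eqref{eq:Decay}. So either $G_k$ is empty, or $I_k$ is a compact interval. In the latter case $G_k$ is bounded and convex by Proposition \ref{prop:Match}.

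Finally, let $g_k(\sigma)>0$. Then the gains $A_k^\pm(\sigma)$ are real, the multiplier is $(-1)^ke^{\sigma L}$, and both eigenvalues are simple. Let $v$ be a real Floquet solution for one of them. Its zeros are simple by Lemma \ref{lem:Wind}. It is the limit in $C^1_{\rm loc}$ of $\re v_\lambda$, where $v_\lambda$ are suitably normalized Floquet solutions from the adjacent strip. By Lemma \ref{lem:Upper}(i) and its proof, the argument of $v_\lambda$ increases strictly, by $L\im\lambda$ per period, and $L\im\lambda\to k\pi$. Hence $v$ has $nk+O(1)$ zeros in $n$ periods. Its zero set is periodic, so it has exactly $k$ zeros per period.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Borg}]
By Theorem \ref{thm:Trace}, all gaps are closed if and only if $\av b=\gamma$. These are the arithmetic and geometric means of the function $\tilde b$ in \eqref{eq:TimeChange}. They agree if and only if $\tilde b$ is constant, that is, if and only if $b=b_*$. This is equivalent to $b(t+1)=b(t)$.
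\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Network}]
The monodromy operator on $C([-1,0],\C)$ is an entire function of $A$, and a fixed power of it is compact. So $\rho$ is continuous, and if $\rho(A)>0$ it is the modulus of a multiplier. Also $\rho(\bar A)=\rho(A)$.

Let $X$ solve \eqref{eq:Lin} with $A=-r$ and initial function $1$. It is increasing. By the method of steps, it dominates $|v|$ for every solution $v$ with $|A|=r$ and initial norm at most one. Thus $\rho(re^{i\theta})\le\rho(-r)$ and $\rho(-r)\ge1$.

By Theorem \ref{thm:TwoToOne}, the function $\theta\mapsto\rho(re^{i\theta})$ takes each positive value at most once on $[0,\pi]$. So it is strictly increasing, except that it may vanish on an initial interval. However, $\log\rho$ is subharmonic by Vesentini's theorem \cite{Ran}, so it cannot equal $-\infty$ on a nondegenerate arc.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Wright}]
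Here $b(t)=\alpha e^{x(t-1)}$ and $x'=\alpha-b$. So $\av b=\alpha$, and $\cP(0)=\log(\alpha/\gamma)$. Furthermore $b'(t)=b(t)(\alpha-b(t-1))$. This says that $p=b$ solves \eqref{eq:p} with $\lambda=-\alpha$ and $z=1$. A strictly positive eigenfunction of the positive operator \eqref{eq:Perron} belongs to its spectral radius. Hence $r_1(-\alpha)=1$ and $a_0(-\alpha)=-\alpha$, and \eqref{eq:Trace} gives $\cP(-\alpha)=\log(\alpha/\gamma)$. If $L$ is irrational, then $\log\gamma=\log\alpha+\av x$.
\end{proof}

\section{Future Work}\label{sec:Future}

The main question we leave unanswered is whether the uniqueness theorem of \cite{J} holds, for all $\alpha f'(0)>\pi/2$, throughout the class of nonlinearities with negative Schwarzian derivative studied in \cite{Liz}. We have not been able to prove this. One would need to show that $1$ is the dominant multiplier of every slowly oscillating periodic solution. The trace formula controls only the total weighted area of the gaps, and a proof along these lines would also need to control how that area is distributed among them. Corollary \ref{cor:Wright} gives one exact constraint of this kind for Wright's equation.

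It would also be of interest to describe the set of coefficients which share a given Floquet spectrum, and to extend Theorems \ref{thm:TwoToOne}--\ref{thm:Trace} to the monotone cyclic feedback systems of \cite{MPS}.

\end{document}
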